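\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\reg}{reg}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul complexes and Betti numbers under perturbations]{Koszul complexes and Betti numbers under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

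\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$. Duarte proved that an ideal $J$ which has the Hilbert function of $I$, and agrees with $I$ modulo a high power of $\m$, shares with $I$ any prescribed finite number of Betti numbers. We give a short proof, by showing that the Koszul complexes of $\m$ on $R/I$ and on $R/J$ are quasi-isomorphic. The argument treats all Betti numbers with one power of $\m$, which answers a question of Duarte. We also give an elementary proof of his finer statement on minimal free resolutions, with its explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with what can be learned about an ideal $I$ of a Noetherian local ring $(R,\m)$ from its class modulo a large power of $\m$. We write $I\equiv J\bmod\m^N$ when $I+\m^N=J+\m^N$, and we regard such an ideal $J$ as a small perturbation of $I$.

The subject goes back to Samuel's work \cite{Samuel} on the finite determinacy of isolated hypersurface singularities. For more general ideals the ring $R/I$ itself may change under perturbation, and attention turns to its numerical invariants. Srinivas and Trivedi \cite{ST} studied the Hilbert function from this point of view. Ma, Quy and Smirnov \cite{MQS} proved that it is unaffected by small perturbations of a filter-regular sequence.

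Betti numbers were considered by Duarte \cite{Duarte}. His main result says that, given $I$ and $p$, there is an $N$ such that $\beta_i^R(R/I)=\beta_i^R(R/J)$ for $0\le i\le p$ whenever $J\equiv I\bmod\m^N$ and $J$ has the Hilbert function of $I$. The proof constructs a resolution of $R/J$ by induction. It relies on standard bases and on a quantitative form of Eisenbud's comparison \cite{Eisenbud} of the spectral sequences of a complex and of its approximations. Duarte asked whether $N$ can be chosen independently of $p$ \cite[Question 3.9]{Duarte}. As far as we know, the answer has been available only for perturbations of filter-regular sequences, by work of V.~D.~Trung \cite{Trung}; see also \cite{Tan}. We prove the theorem directly in this stronger form.

\begin{mainresult}
For every ideal $I$ of a Noetherian local ring $(R,\m)$ there is an integer $N$ with the following property. If $J\equiv I\bmod\m^N$ and $J$ has the same Hilbert function as $I$, then
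$$\beta_i^R(R/I)=\beta_i^R(R/J)\quad\text{for all } i\ge0.$$
\end{mainresult}

The idea is to compare Koszul complexes instead of resolutions. Let $K$ be the Koszul complex on $e$ generators of $\m$. Up to quasi-isomorphism, $K\otimes R/I$ depends only on $I+\m^N$, as soon as $N$ exceeds a bound read off from the associated graded ring of $R/I$. The hypotheses force $R/J$ to have the same associated graded ring, so the same bound serves for $J$. Finally, tensoring with $K$ multiplies Poincar\'e series by $(1+t)^e$, and this factor cancels. The complete proof consists of Lemma \ref{Serre}, Proposition \ref{initial}, Theorem \ref{koszul} and Corollary \ref{betti}. Beyond basic homological algebra, it uses only Krull's intersection theorem.

Duarte proves more than the equality of Betti numbers. He shows that the first maps of a minimal resolution of $R/J$ can be taken to be perturbations of those for $R/I$, with an explicit value of $N$ in terms of Artin--Rees numbers \cite[Theorem 3.6]{Duarte}. We recover this statement in full as Theorem \ref{resolution}. Its proof is a single elementary step, repeated, and needs neither spectral sequences nor Eisenbud's theorem.

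Several ingredients are not new. The exact subcomplex of Lemma \ref{Serre} comes from Serre's proof of the Euler characteristic formula for multiplicities \cite[Chapter IV]{Serre}. Its use in the study of Poincar\'e series goes back to Levin \cite{Levin}. The vanishing of the maps $\Tor^R(\m^{n+1}M,k)\to\Tor^R(\m^nM,k)$ for large $n$, where $k=R/\m$, due to Levin and made effective by \c{S}ega \cite{Sega}, is closely related and offers another route to the main result; we do not use it. Proposition \ref{initial} is contained in \cite[Proposition 3.2]{Duarte}. In Proposition \ref{step}, the correction of syzygies follows Duarte's construction. The transfer of an Artin--Rees bound to a nearby map is in the spirit of Conrad and de Jong \cite[Section 3]{CdJ}, where, however, the perturbed complex is given in advance. All these ingredients are proved below in the form in which they are used.

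Section \ref{prelim} fixes notation and recalls Serre's argument. Section \ref{main} contains the proof of the main result, followed by that of the statement on resolutions. Section \ref{appl} gives two applications and an example.

\section{Preliminaries}\label{prelim}

Throughout, $(R,\m)$ is a Noetherian local ring with residue field $k$, tensor products are over $R$, and $\m^n=R$ for $n\le 0$. The ideal $I$ is assumed to be proper, since $I=R$ and $J\equiv I\bmod\m$ imply $J=R$.

For a finitely generated module $M$ we put $\beta_i^R(M)=\dim_k\Tor_i^R(M,k)$ and $\gr(M)=\bigoplus_{n\ge0}\m^nM/\m^{n+1}M$. The \emph{initial module} of a submodule $L\subseteq M$ is the graded submodule $L^*\subseteq\gr(M)$ with components
$$L^*_n=\frac{(L\cap\m^nM)+\m^{n+1}M}{\m^{n+1}M}=\frac{(L+\m^{n+1}M)\cap\m^nM}{\m^{n+1}M}.$$
Thus $\gr(M/L)=\gr(M)/L^*$. By the \emph{Hilbert function} of an ideal $I$ we mean the function $n\mapsto\dim_k(\gr(R)/I^*)_n$. Krull's intersection theorem will be used in the form $\bigcap_n(L+\m^nM)=L$.

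\subsection{A filtration of the Koszul complex}
Fix generators $x_1,\dots,x_e$ of $\m$, let $K$ be their Koszul complex, and write $K(M)=K\otimes M$. The differential $\partial$ has entries in $\m$, so the modules
$$K^n(M)_i=\m^{n-i}K(M)_i$$
form a subcomplex $K^n(M)$ of $K(M)$ for each $n\ge0$.

Let $S=k[X_1,\dots,X_e]$ act on $\gr(M)$ through the surjection $S\to\gr(R)$ given by $X_j\mapsto x_j+\m^2$. Then $K^n(M)/K^{n+1}(M)$ is the degree $n$ component of the Koszul complex of $X_1,\dots,X_e$ on $\gr(M)$. The homology of this graded Koszul complex is $\Tor^S(\gr(M),k)$, which is a finite-dimensional vector space. We may therefore make the following definition.

\begin{definition}
For a finitely generated module $M\ne0$, let $c(M)$ be the largest $n$ such that $\Tor_i^S(\gr(M),k)_n\neq0$ for some $i$.
\end{definition}

In other words, $c(M)$ is the largest shift in the minimal graded free resolution of $\gr(M)$ over $S$. It depends only on the graded $S$-module $\gr(M)$, and $0\le c(M)\le\reg_S\gr(M)+e$.

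\begin{lemma}[Serre]\label{Serre}
If $N>c(M)$, then the complex $K^N(M)$ is exact.
\end{lemma}

\begin{proof}
For each $n\ge N$ the complex $K^n(M)/K^{n+1}(M)$ is exact. Hence every cycle of $K^n(M)$ is the sum of a boundary of $K^n(M)$ and a cycle of $K^{n+1}(M)$. By iteration, a cycle of $K^N(M)_i$ lies in
$$\partial\bigl(K^N(M)_{i+1}\bigr)+\m^{n-i}K(M)_i\qquad\text{for all } n\ge N.$$
By Krull's intersection theorem it lies in $\partial(K^N(M)_{i+1})$.
\end{proof}

\section{Betti numbers of perturbed ideals}\label{main}

The hypothesis on Hilbert functions enters only through the following observation.

\begin{proposition}\label{initial}
Suppose that $I^*$ is generated in degrees less than $N$. If $J\equiv I\bmod\m^N$ and $J$ has the same Hilbert function as $I$, then $J^*=I^*$.
\end{proposition}

\begin{proof}
For $n<N$ we have $I+\m^{n+1}=J+\m^{n+1}$, and so $I^*_n=J^*_n$. Thus $J^*$ contains the generators of $I^*$, that is, $I^*\subseteq J^*$. The two ideals have the same dimension in each degree, so they are equal.
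\end{proof}

\begin{theorem}\label{koszul}
Let $N>c(R/I)$. If $J\equiv I\bmod\m^N$ and $J$ has the same Hilbert function as $I$, then there are a complex $Q$ of $R$-modules and quasi-isomorphisms
$$K(R/I)\longrightarrow Q\longleftarrow K(R/J).$$
\end{theorem}

\begin{proof}
The degrees of the minimal generators of the kernel of $S\to\gr(R/I)$ are those occurring in $\Tor_1^S(\gr(R/I),k)$, so they are less than $N$. The image of this kernel in $\gr(R)$ is $I^*$. Hence Proposition \ref{initial} gives $\gr(R/J)=\gr(R/I)$, and in particular $c(R/J)=c(R/I)<N$. By Lemma \ref{Serre}, both projections
$$K(R/I)\to K(R/I)/K^N(R/I),\qquad K(R/J)\to K(R/J)/K^N(R/J)$$
are quasi-isomorphisms. Their targets are the same quotient complex $Q$ of $K$, because
$$K_i/(I+\m^{N-i})K_i=K_i/(J+\m^{N-i})K_i\qquad\text{for all } i\ge0.\qedhere$$
\end{proof}

The main result follows at once.

\begin{corollary}\label{betti}
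Under the hypotheses of Theorem \ref{koszul}, $\beta_i^R(R/I)=\beta_i^R(R/J)$ for all $i\ge0$. In particular, $R/I$ and $R/J$ have the same projective dimension.
\end{corollary}

\begin{proof}
Let $P$ be a free resolution of $k$, and let $F$ be a minimal free resolution of a finitely generated module $M$. Tensoring with a bounded below complex of free modules preserves quasi-isomorphisms, so we have quasi-isomorphisms
$$P\otimes K\otimes M\longleftarrow P\otimes K\otimes F\longrightarrow k\otimes K\otimes F.$$
The complex on the right has zero differential. Therefore
$$\sum_{n\ge0}\dim_kH_n\bigl(P\otimes K(M)\bigr)\,t^n=(1+t)^e\sum_{i\ge0}\beta_i^R(M)\,t^i.$$
By Theorem \ref{koszul}, the left-hand side is the same for $M=R/I$ and for $M=R/J$. It remains to cancel $(1+t)^e$.
\end{proof}

\subsection{Perturbing the resolution}
We turn to the statement on differentials. From here to the end of the section, the only earlier result that we use is Proposition \ref{initial}.

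The \emph{Artin--Rees number} $\AR(\m,L\subseteq F)$ of a submodule $L$ of a finitely generated module $F$ is the least $s\ge0$ such that $L\cap\m^nF=\m^{n-s}(L\cap\m^sF)$ for all $n\ge s$. Directly from this equality, $L^*$ is generated in degrees at most $s$, and $L\cap\m^nF\subseteq\m^{n-s}L$ for all $n\ge0$.

The next proposition shows that the relation ``congruent, with the same initial module'' passes from submodules to their syzygies.

\begin{proposition}\label{step}
Let $d\colon G\to F$ be a map of finitely generated free modules with image $L$, and let $N>s=\AR(\m,L\subseteq F)$. Suppose that a submodule $L'\subseteq F$ satisfies
$$L'\equiv L\bmod\m^NF\qquad\text{and}\qquad (L')^*=L^*.$$
Then $L'$ is the image of a map $d'\colon G\to F$ such that $(d'-d)(G)\subseteq\m^NF$,
$$\ker d'\equiv\ker d\bmod\m^{N-s}G\qquad\text{and}\qquad(\ker d')^*=(\ker d)^*.$$
\end{proposition}

\begin{proof}
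Since $L\subseteq L'+\m^NF$, we can define on a basis of $G$ a map $d'=d+\delta$ with $d'(G)\subseteq L'$ and $\delta(G)\subseteq\m^NF$. We claim that, for all $n\ge0$,
\begin{equation}\label{lift}
L\cap\m^nF\subseteq d(\m^{n-s}G)\qquad\text{and}\qquad L'\cap\m^nF\subseteq d'(\m^{n-s}G).
\end{equation}
The first inclusion holds by the choice of $s$. For the second, let $y\in L'\cap\m^nF$. By $(L')^*=L^*$ and the first inclusion, there is $u\in\m^{n-s}G$ with $y-d(u)\in\m^{n+1}F$. Also $\delta(u)\in\m^{n-s+N}F\subseteq\m^{n+1}F$. Hence $y-d'(u)\in L'\cap\m^{n+1}F$. Repeating this step, we find that $y\in d'(\m^{n-s}G)+\m^jF$ for every $j$, and Krull's intersection theorem proves the claim. The case $n=0$ shows that $\im d'=L'$.

Now let $z\in\ker d\cap\m^nG$. Then $d'(z)=\delta(z)\in L'\cap\m^{n+N}F$, so by \eqref{lift} we have $d'(z)=d'(w)$ for some $w\in\m^{n+N-s}G$. Thus
$$z-w\in\ker d',\qquad z-w\equiv z\bmod\m^{n+N-s}G.$$
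Taking $n=0$ gives $\ker d\subseteq\ker d'+\m^{N-s}G$. Taking all $n$ gives $(\ker d)^*\subseteq(\ker d')^*$, because $N-s\ge1$. Since \eqref{lift} is symmetric in $d$ and $d'$, the same argument yields the opposite inclusions.
\end{proof}

\begin{theorem}\label{resolution}
Let $(F_\bullet,d_\bullet)$ be a minimal free resolution of $R/I$, with $F_0=R$, and put $s_i=\AR(\m,\im d_{i+1}\subseteq F_i)$. Let $p\ge0$ and
$$N_0>\max\{s_0,\dots,s_p\},\qquad N\ge N_0+s_0+\dots+s_{p-1}.$$
If $J\equiv I\bmod\m^N$ and $J$ has the same Hilbert function as $I$, then there is an exact sequence
$$F_{p+1}\xrightarrow{\,d'_{p+1}\,}F_p\longrightarrow\cdots\longrightarrow F_1\xrightarrow{\,d'_1\,}F_0\longrightarrow R/J\longrightarrow0$$
in which $(d_i'-d_i)(F_i)\subseteq\m^{N_0}F_{i-1}$ and $(\im d_i')^*=(\im d_i)^*$ for $1\le i\le p+1$.
\end{theorem}

\begin{proof}
Put $L_i=\im d_{i+1}$ and $n_i=N-(s_0+\dots+s_{i-1})$, so that $n_i\ge N_0>s_i$ for $0\le i\le p$. We construct submodules $L_i'\subseteq F_i$ with
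$$L_i'\equiv L_i\bmod\m^{n_i}F_i\qquad\text{and}\qquad(L_i')^*=L_i^*.$$
As $N>s_0$, Proposition \ref{initial} lets us start with $L_0'=J$. Given $L_i'$ with $i\le p$, Proposition \ref{step} provides a map $d'_{i+1}$ with image $L_i'$ which is congruent to $d_{i+1}$ modulo $\m^{n_i}$. It also shows that $L'_{i+1}=\ker d'_{i+1}$ has the required relation to $L_{i+1}=\ker d_{i+1}$. The resulting sequence is exact by construction.
\end{proof}

\begin{remark}
Since $N_0\ge1$, the maps $d_i'$ have entries in $\m$. Theorem \ref{resolution} therefore gives a second proof that $\beta_i^R(R/I)=\beta_i^R(R/J)$ for $0\le i\le p$, this time with Duarte's bound. That bound depends on $p$, whereas the one in Corollary \ref{betti} does not.
\end{remark}

\section{Applications and examples}\label{appl}

Theorem \ref{koszul} controls every invariant that can be read from $K(M)$ up to quasi-isomorphism. The Bass numbers $\mu^i_R(M)=\dim_k\Ext^i_R(k,M)$ are an instance.

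\begin{corollary}\label{bass}
Under the hypotheses of Theorem \ref{koszul}, $\mu_R^i(R/I)=\mu_R^i(R/J)$ for all $i\ge0$. In particular, $R/I$ and $R/J$ have the same depth and the same injective dimension over $R$.
\end{corollary}

\begin{proof}
Let $E$ be a minimal injective resolution of a finitely generated module $M$. Then $K\otimes E$ is an injective resolution of the complex $K(M)$, and $\Hom_R(k,K\otimes E)\cong K\otimes\Hom_R(k,E)$ has zero differential. Hence
$$\sum_{n\ge -e}\dim_k\Ext_R^n(k,K(M))\,t^n=(1+t^{-1})^e\sum_{i\ge0}\mu^i_R(M)\,t^i.$$
Apply Theorem \ref{koszul} and cancel $(1+t^{-1})^e$ in the ring of Laurent series.
\end{proof}

A sequence $f_1,\dots,f_r\in\m$ is \emph{filter-regular} if each $f_i$ has an annihilator of finite length in $R/(f_1,\dots,f_{i-1})$. For such a sequence, the theorem of Ma, Quy and Smirnov \cite{MQS} provides an $N$ such that $(f_1,\dots,f_r)$ and $(f_1+\epsilon_1,\dots,f_r+\epsilon_r)$ have the same Hilbert function for all $\epsilon_1,\dots,\epsilon_r\in\m^N$. Combining it with Corollaries \ref{betti} and \ref{bass}, we recover the following case of the main theorem of \cite{Trung}, without the explicit bound given there.

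\begin{corollary}
Let $f_1,\dots,f_r\in\m$ be a filter-regular sequence. For $N\gg0$ and all $\epsilon_1,\dots,\epsilon_r\in\m^N$, the $R$-modules $R/(f_1,\dots,f_r)$ and $R/(f_1+\epsilon_1,\dots,f_r+\epsilon_r)$ have the same Betti numbers and the same Bass numbers.
\end{corollary}

We close with an example from \cite[Example 4.2]{Duarte}, which shows where the proof of Theorem \ref{koszul} breaks down if the Hilbert function is allowed to change.

\begin{example}
Let $R=k[[x,y,z]]$ and $I=(x^2,y)$. Then $\gr(R/I)=S/(X^2,Y)$, so $c(R/I)=3$. For $N\ge4$ put $J=(x^2,xy,y-z^N)$. We have $J\equiv I\bmod\m^N$, so $K(R/I)$ and $K(R/J)$ still have the common quotient $Q$, and $K(R/I)\to Q$ is still a quasi-isomorphism. However, $R/J\cong k[[x,z]]/(x^2,xz^N)$ has depth $0$, while $R/I$ has depth $1$. Their Betti numbers therefore differ, and $K^N(R/J)$ cannot be exact. Indeed, $J^*$ has the additional minimal generator $XZ^N$, which forces $c(R/J)>N$.
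\end{example}

\begin{thebibliography}{99}

\bibitem{CdJ}
B.~Conrad and A.~J.~de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002), 489--515.

\bibitem{Duarte}
L.~Duarte, \emph{Betti numbers under small perturbations}, J. Algebra \textbf{594} (2022), 138--153. Numbering as in arXiv:2104.05486.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Adic approximations of complexes, and multiplicities}, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{Levin}
G.~Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra \textbf{37} (1975), 266--289.

\bibitem{MQS}
L.~Ma, P.~H.~Quy and I.~Smirnov, \emph{Filter regular sequence under small perturbations}, Math. Ann. \textbf{378} (2020), 243--254.

\bibitem{Samuel}
P.~Samuel, \emph{Alg\'ebricit\'e de certains points singuliers alg\'ebro\"{\i}des}, J. Math. Pures Appl. \textbf{35} (1956), 1--6.

\bibitem{Sega}
L.~M.~\c{S}ega, \emph{Homological properties of powers of the maximal ideal of a local ring}, J. Algebra \textbf{241} (2001), 827--858.

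\bibitem{Serre}
J.-P.~Serre, \emph{Local Algebra}, Springer Monographs in Mathematics, Springer, Berlin, 2000.

\bibitem{ST}
V.~Srinivas and V.~Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra \textbf{186} (1996), 1--19.

\bibitem{Tan}
T.~T.~Q.~Tan, \emph{Equivalence of extensions and the perturbation index}, arXiv:2609.26728.

\bibitem{Trung}
V.~D.~Trung, \emph{On the stability of Bass and Betti numbers under ideal perturbations in a local ring}, arXiv:2507.22364.

\end{thebibliography}

\end{document}
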